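\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\N{\mathcal{N}}\def\cG{\mathcal{G}}\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}\def\cE{\mathcal{E}}\def\cD{\mathcal{D}}\def\cS{\mathcal{S}}
\def\X{\mathbf{X}}\def\H{\mathbf{H}}\def\G{\mathbf{G}}\def\I{\mathbf{I}}
\def\x{\mathbf{x}}\def\y{\mathbf{y}}\def\h{\mathbf{h}}\def\e{\mathbf{e}}
\def\bbeta{\boldsymbol{\beta}}\def\beps{\boldsymbol{\varepsilon}}\def\bxi{\boldsymbol{\xi}}
\def\ones{\bm{1}}\def\d{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
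\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Empirical Bayes linear regression in polynomial time:\\
Self-deconvolution and sub-polynomial regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how closely an efficient algorithm can match the Bayes estimator in the regression $\y=\X\bbeta+\beps$, when the $p$ coefficients are i.i.d.\ from an unknown compactly supported prior. We treat a broad class of deterministic designs with $n\gtrsim p$, which may be correlated and rank deficient. We introduce \emph{iterated self-deconvolution} (ISD), which solves $O(\log p)$ convex programs and estimates every moment of the prior with the accuracy available in a Gaussian sequence model.

Under a stability condition, which holds for all priors within a spectral window and for log-concave priors at any fixed signal-to-noise ratio, we obtain a polynomial-time estimator of $\bbeta$ with total regret $\exp(O(\log p/\log\log p))$. A matching lower bound shows that this rate is optimal over the class of designs, so the polylogarithmic regret of the sequence model does not extend to it. Without stability, one call to a known-prior Bayes routine gives prediction regret $p^{1/2+o(1)}$ at every noise level and $p^{o(1)}$ at most noise levels. The previous guarantee for general designs was a regret of $o(p)$, for an estimator not known to be efficiently computable.
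\end{abstract}

\tableofcontents

\section{Introduction}

An empirical Bayes (EB) procedure, in the sense of Robbins \cite{Rob56}, learns a prior from the data to which it is then applied. It is judged by its \emph{regret}, the excess risk over an oracle who knows the prior. In the \emph{sequence model} $y_j=\beta_j+\varepsilon_j$, $j=1,\dots,p$, with bounded i.i.d.\ means, the optimal total regret is polylogarithmic in $p$. It is attained up to logarithmic factors by the nonparametric maximum likelihood estimator (NPMLE), which solves a convex program \cite{JZ09,PW21}.

This paper concerns the linear model
\begin{equation}\label{eq:model}
\y=\X\bbeta+\beps,\qquad \beta_1,\dots,\beta_p\overset{\rm iid}{\sim}g,\qquad \beps\sim\N(0,\sigma^2\I_n),
\end{equation}
with a fixed design $\X=[\x_1,\dots,\x_p]\in\R^{n\times p}$. The noise level and a bound on the support of $g$ are known. After rescaling, $\sigma=1$ and $g$ belongs to the class $\cG$ of all distributions on $[-1,1]$. Write $\bbeta_g(\y)=\E_g[\bbeta\mid\y]$. The regret of a possibly randomized estimator, and the minimax regret over a class $\cG'\subset\cG$, are
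\[
\mathsf R(\hat\bbeta,g)=\E\|\hat\bbeta-\bbeta\|^2-\E\|\bbeta_g-\bbeta\|^2=\E\|\hat\bbeta-\bbeta_g\|^2,
\qquad
\mathsf{Regret}(\X,\cG')=\inf_{\hat\bbeta}\sup_{g\in\cG'}\mathsf R(\hat\bbeta,g).
\]

In this model the likelihood is not concave in $g$, and evaluating it requires a $p$-dimensional integral. Fan, Guan, Shen and Wu \cite{FGSW23} showed that the NPMLE has regret $o(p)$ under conditions on the design, but no efficient algorithm is known to find it. Fan, Shen, Wang and Wu \cite{FSWW26} bypassed the likelihood with a method of moments that learns $g$ consistently in polynomial time. They identify $n\asymp p$ as the regime in which regret is of interest, and they end with the following open problem:
\begin{quotation}
\em At what rate does the optimal regret grow with $p$, and can an efficient algorithm achieve that rate?
\end{quotation}
We answer both parts under a stability condition on the posterior. Without that condition we reduce EB prediction to Bayes prediction with a known prior. Let
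\[
L_p:=\frac{\log p}{\log\log p}.
\]
Our results hold for a class of designs that contains the well-conditioned designs and the usual correlated random designs with $n\asymp p$, including those with $n<p$.
\begin{enumerate}
\item We construct a polynomial-time estimator $\hat g$ whose $k$th moment has mean squared error $O(B^kk!/p)$, for a constant $B$ and all $k$ simultaneously. The bound of \cite{FSWW26} in this regime is $(Ck)^{5k^2}/p$. The whole law of $\y$ is then learned to within $p^{o(1)}$ in KL divergence, without evaluating the likelihood (Theorem~\ref{thm:prior}).
\item Under the stability condition, we give a polynomial-time estimator of $\bbeta$ with regret $e^{O(L_p)}=p^{o(1)}$ against the exact posterior mean (Theorem~\ref{thm:regret}). For one design in the class, no estimator has regret below $e^{cL_p}$ (Theorem~\ref{thm:lower}). The optimal regret over the class is therefore $e^{\Theta(L_p)}$.
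\item For every prior and every noise level, a plug-in posterior mean has prediction regret at most $p^{1/2+o(1)}$. Averaged over the noise level, its prediction regret is $p^{o(1)}$ (Theorem~\ref{thm:all}).
\end{enumerate}

\subsection{Related work}

\paragraph{Estimating the prior}
The closest work is \cite{FSWW26}. Two of our three design conditions are theirs, and we use a variant of their estimator for finitely many low-order moments. Their results also cover subgaussian priors and $n=o(p)$, which ours do not. In genetics, O'Connor \cite{OC21} fits the prior to the empirical characteristic function of marginal regression coefficients, and our main statistic is of this type. Han and Zhang \cite{HZ26} obtain near-parametric Hellinger rates by composite likelihood when the data reduce to a correlated Gaussian sequence, as they do when $\X$ has full column rank. Their regret bound is relative to a coordinatewise oracle, whose risk can exceed that of $\bbeta_g$ by order $p$.

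\paragraph{Likelihood-based methods}
The gradient flow of \cite{FGSW23} converges if it starts in a sublevel set on which the negative log-likelihood is convex. Its parametric version is analyzed for i.i.d.\ designs in \cite{FKLLS25}. Mean-field approximations are studied in \cite{MSS23,LD26}. To our knowledge, none of these works gives a rate for the regret against $\bbeta_g$ over a nonparametric class.

\paragraph{Posterior computation}
We use the auxiliary Gaussian variable of Bauerschmidt and Bodineau \cite{BB19}, which was brought to regression in \cite{FGSW23,MW24}. Our stability condition is the one that makes this variable strongly log-concave. For priors on $\{\pm1\}$ the posterior is an Ising model, and sampling general Ising models is NP-hard outside the corresponding spectral window \cite{GKK24}. Our analysis of the sampler adapts the synchronous coupling used in, e.g., \cite{Dal17}.

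\subsection{Notations}
Let $\H=\X^\top\X$, with largest and smallest eigenvalues $\lambda_+$ and $\lambda_-$, and let $A_k=\sum_{i,j}H_{ij}^k$. For a prior $g$, we write $m_k(g)$ for its $k$th moment, $M_g(t)=\int e^{tx}g(\d x)$ for its moment generating function on $\mathbb C$, and $P_g$ for the density of $\y$. The standard normal density is $\varphi$. Scalar functions act on vectors coordinatewise. Unless stated otherwise, $C$ depends only on the constants $a,K$ of Assumption~\ref{assump:design}, and $p$ is large.

For an entire function $f(t)=\sum_kf_kt^k$, let $[f]_\ell$ be its Taylor polynomial of degree $\ell$. For $b>0$, its Bargmann--Fock norm is given by
\begin{equation}\label{eq:fock}
\|f\|_b^2=\sum_{k\ge0}\frac{k!}{b^k}|f_k|^2=\frac b\pi\int_{\mathbb C}|f(t)|^2e^{-b|t|^2}\,\d^2t .
\end{equation}

\subsection{Organization}
Section~\ref{sec:method} presents the estimators and their guarantees, and Section~\ref{sec:lb} the lower bound. Section~\ref{sec:discussion} lists what remains open. The proofs are in Sections~\ref{sec:ub-pf} and \ref{sec:lb-pf}.

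\section{Iterated self-deconvolution for EB linear regression}\label{sec:method}

\subsection{Construction of the estimators}

The procedure takes as input the constants $a,K$ of Assumption~\ref{assump:design} below. It uses three further constants $b,\tau,q$, which are chosen in Section~\ref{sec:prior-pf} as functions of $(a,K)$. Let $\ell=\lceil2\log_2p\rceil$.

\textbf{Step 1: Low-order moments.}
Let $\tilde m_1$ be $\ones^\top\X^\top\y/A_1$ clipped to $[-1,1]$. Write $\kappa_l$ for the cumulants of $g$. The variable $u_j=\x_j^\top(\y-m_1(g)\X\ones)$ is centered, and for $l\ge2$ its $l$th cumulant is $\kappa_l\sum_iH_{ji}^l+H_{jj}1_{\{l=2\}}$. Hence
\begin{equation}\label{eq:triangular}
\frac1p\sum_j\E u_j^k=\frac{A_k}p\kappa_k+Q_k(\kappa_2,\dots,\kappa_{k-1})
\end{equation}
for a known polynomial $Q_k$. For $k=2,\dots,q$ in turn, solve \eqref{eq:triangular} for $\kappa_k$, using the previous estimates on the right and
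\[
S_k=\frac1p\sum_j\big(\x_j^\top(\y-\tilde m_1\X\ones)\big)^k
\]
on the left. Clip each solution to a fixed bounded interval that contains $\kappa_k(g)$ for all $g\in\cG$. Convert the results to moment estimates $\tilde m_1,\dots,\tilde m_q$.

\textbf{Step 2: Pooled marginal regressions.}
Let $\cJ$ be the set of indices $j$ such that
\begin{equation}\label{eq:dominant}
H_{jj}\ge a\qquad\text{and}\qquad\max_{i\ne j}|H_{ji}|\le(1-a)H_{jj},
\end{equation}
and also $|(\H\ones)_j|\le K^2\sqrt{2/a}$. For $j\in\cJ$, put $w_{ji}=H_{ji}/H_{jj}$ and
\[
z_j=\frac{\x_j^\top\y}{H_{jj}}=\beta_j+\sum_{i\ne j}w_{ji}\beta_i+\frac{\x_j^\top\beps}{H_{jj}},
\qquad
\hat\Phi(t)=\frac1{|\cJ|}\sum_{j\in\cJ}e^{tz_j}.
\]
By independence,
\begin{equation}\label{eq:factor}
\E\hat\Phi=M_gN_g,\qquad\text{where}\quad N_g(t):=\frac1{|\cJ|}\sum_{j\in\cJ}e^{t^2/(2H_{jj})}\prod_{i\ne j}M_g(w_{ji}t).
\end{equation}

\textbf{Step 3: Iterated deconvolution.}
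Start from $g_0=\delta_0$. For $s=0,\dots,\ell-1$, let $g_{s+1}$ minimize, to within $1/p$, the convex function
\begin{equation}\label{eq:program}
\cL_s(\nu)=\big\|[\hat\Phi-M_\nu N_{g_s}]_\ell\big\|_b+\tau\max_{k\le q}|m_k(\nu)-\tilde m_k|
\end{equation}
over distributions $\nu$ on the grid $\{i/p:|i|\le p\}$. By Carath\'eodory's theorem, some distribution on at most $\ell+1$ grid points has the same first $\ell$ moments as $g_\ell$. Round its weights to multiples of $p^{-2}$ that sum to one. The result is the \emph{ISD estimator} $\hat g$. It lies in a fixed finite set $\cS$ with $\log|\cS|\le C\log^2p$.

\textbf{Step 4: Posterior mean.}
Let $\G=(\lambda_+\I_p-\H)^{1/2}$. For any $g\in\cG$, define
\[
Z_g(h)=\int e^{hx-\lambda_+x^2/2}g(\d x),\qquad\eta_g=(\log Z_g)' .
\]
Thus $\eta_g(h)$ and $\eta_g'(h)$ are the mean and variance of the law proportional to $e^{hx-\lambda_+x^2/2}g(\d x)$. With $\alpha=1/p$ and $\hat\bxi_0=0$, run $S=p\lceil\log^2p\rceil$ steps of
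\begin{equation}\label{eq:euler}
\hat\bxi_{s+1}=(1-\alpha)\hat\bxi_s+\alpha\G\,\eta_{\hat g}(\X^\top\y+\G\hat\bxi_s)+\sqrt{2\alpha}\,\mathbf z_s,
\qquad\mathbf z_s\overset{\rm iid}\sim\N(0,\I_p).
\end{equation}
The estimator $\hat\bbeta$ is the average of $\eta_{\hat g}(\X^\top\y+\G\hat\bxi_S)$ over $p$ independent runs.

\paragraph{Motivation of the ISD estimator}
The regret depends on about $L_p$ moments of the prior, and $L_p!=p^{1+o(1)}$. Each extra factor of $k!$ in the error of the $k$th moment therefore costs a power of $p$. A recursion on cumulants is prone to such losses, because the series of $\log M_g$ converges only up to the first complex zero of $M_g$.

ISD works with entire functions instead. In \eqref{eq:factor}, the interference $N_g$ depends on the unknown prior, but only through $M_g$ at the contracted points $w_{ji}t$. An error in the $k$th moment is thus damped by a factor $(1-a)^k$ when it enters $N_g$. Step 1 pins down the finitely many moments for which this damping is too weak. The zeros of $N_g$ are handled by Jensen's formula, and the iteration becomes a contraction.

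\subsection{Statistical guarantees}

\begin{assumption}[Design matrix]\label{assump:design}
For constants $a\in(0,1/2]$ and $K\ge1$ and an integer $k_0$:
\begin{enumerate}[(a)]
\item $\opnorm{\X}\le K$;
\item $A_k\ge a^kp$ for $1\le k\le k_0$;
\item at least $ap$ indices $j$ satisfy \eqref{eq:dominant}.
\end{enumerate}
\end{assumption}
\noindent In the upper bounds it is understood that $k_0\ge k_*$, where the constant $k_*=k_*(a,K)$ is specified in Section~\ref{sec:prior-pf}.

Parts (a) and (b) are Assumption 2 of \cite{FSWW26} in the regime $n\gtrsim p$, at a bounded signal-to-noise ratio. Part (c) asks that a small fraction of the columns have no near-duplicate. It places no restriction on the other columns, and the correlations need not vanish.

\begin{lemma}\label{lem:design}
Fix $c\in(0,1)$. In each of the following cases, $a$ and $K$ depend only on $c$.
\begin{enumerate}[(i)]
\item If $\lambda_+\le1/c$, $H_{jj}\ge c$ for all $j$, and $|H_{ij}|\le(1-c)\sqrt{H_{ii}H_{jj}}$ for all $i\ne j$, then (c) holds.
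\item If $c\le\lambda_-\le\lambda_+\le1/c$, then Assumption~\ref{assump:design} holds for every $k_0$.
\item Let $c\le n/p\le1/c$. Suppose the rows of $\sqrt p\,\X$ are independent, centered and $(1/c)$-subgaussian, with a common covariance whose spectrum lies in $[c,1/c]$. Then for each fixed $k_0$, Assumption~\ref{assump:design} holds with probability tending to one.
\end{enumerate}
\end{lemma}

Let $B=b/\sqrt{1-a}$, and define
\[
d(g,g')^2:=\|M_g-M_{g'}\|_B^2=\sum_{k\ge1}\frac{(m_k(g)-m_k(g'))^2}{B^k\,k!}.
\]

\begin{theorem}\label{thm:prior}
Under Assumption~\ref{assump:design}, for every $g\in\cG$,
\[
\E\,d(\hat g,g)^2\le\frac Cp\qquad\text{and}\qquad\E\,\KL(P_g\|P_{\hat g})\le e^{CL_p}.
\]
\end{theorem}

For comparison, in a sequence model with noise variance $B$, the usual Hermite estimator of $m_k$ has variance at least $B^kk!/p$.

We turn to the regret. For $\gamma\in(0,1/2]$, define the class of \emph{stable} priors
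\begin{equation}\label{eq:stable}
\cG_\gamma(\X)=\big\{g\in\cG:\ (\lambda_+-\lambda_-)\,v(g)\le1-\gamma\big\},\qquad v(g):=\sup_{h\in\R}\eta_g'(h).
\end{equation}

\begin{lemma}\label{lem:stable}
If $\lambda_+-\lambda_-\le1-\gamma$, then $\cG_\gamma(\X)=\cG$. For every $K$ there is $\gamma>0$ such that $\cG_\gamma(\X)$ contains all log-concave $g\in\cG$ whenever $0<\opnorm{\X}\le K$.
\end{lemma}

The first case includes all designs at high noise and nearly orthogonal designs at any fixed noise level. The main result of the paper is the following.

\begin{theorem}\label{thm:regret}
Under Assumption~\ref{assump:design}, the polynomial-time estimator $\hat\bbeta$ of Step 4 satisfies
\[
\sup_{g\in\cG_\gamma(\X)}\mathsf R(\hat\bbeta,g)\le\exp\Big(C\frac{\log p}{\log\log p}\Big),
\]
where $C$ depends only on $(a,K,\gamma)$.
\end{theorem}

The algorithm does not use $\gamma$. Stability is required only of the true prior, and $\hat g$ need not be stable.

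For an unstable prior, no efficient way to compute $\bbeta_g$ is known in general, even if $g$ is given. The next result shows that a routine for the known-prior problem suffices for prediction. We estimate the prior from a noisier copy of the data, a device known as data fission \cite{LDWR25}. Suppose the noise variance is $s\in[1,2]$. Add independent $\N(0,(2-s)\I_n)$ noise to $\y$ to obtain $\y^+$, and let $\hat g^+$ be the ISD estimator for $(\X/\sqrt2,\y^+/\sqrt2)$, run with the constants $(a/2,K)$. The prediction regret of the plug-in rule is
\[
\mathsf R_{\rm pred}(s,g)=\E\big\|\X\big(\bbeta_{\hat g^+}(\y)-\bbeta_g(\y)\big)\big\|^2,
\]
where both posterior means use the original $\y$ and the noise variance $s$.

\begin{theorem}\label{thm:all}
Under Assumption~\ref{assump:design}, for every $g\in\cG$,
\[
\mathsf R_{\rm pred}(1,g)\le\sqrt p\;e^{CL_p}
\qquad\text{and}\qquad
\int_1^2\mathsf R_{\rm pred}(s,g)\,\d s\le e^{CL_p}.
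\]
\end{theorem}

Since $K$ is arbitrary, this covers every fixed signal-to-noise ratio, including those at which the posterior has a phase transition. By Markov's inequality, the prediction regret is $p^{o(1)}$ outside a set of noise levels of measure $o(1)$. If $\lambda_-$ is bounded below, the same bounds hold for the regret in estimating $\bbeta$.

\subsection{Computation of the estimators}
We count real arithmetic operations, and treat exponentials and Gaussian draws as elementary. Forming $\H$ and $\G$ takes $O(np^2+p^3)$ operations, and Step 1 takes $O(p^2)$ more. In each round of Step 3, the first $\ell$ Taylor coefficients of $N_{g_s}$ are found in $O(p^2\ell^2)$ operations by multiplying truncated series. The coefficients of $\hat\Phi$ are rescaled empirical moments of the $z_j$. Since $M_\nu$ is linear in $\nu$, \eqref{eq:program} is a second-order cone program in $O(p)$ variables. The Carath\'eodory reduction is Gaussian elimination, and Step 4 takes $O(p^4\log^2p)$ operations. We have not tried to optimize these costs.

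\section{Lower bound and sharp regret}\label{sec:lb}

In the sequence model, each observation informs us about the prior at the same resolution at which the oracle uses it. In regression these two resolutions can differ. Let $m=\lfloor p/3\rfloor$, and consider the design with $n=p-m$ rows given by
\begin{equation}\label{eq:hard}
y_i=\tfrac12(\beta_{2i-1}-\beta_{2i})+\varepsilon_i\quad(1\le i\le m),
\qquad
y_{j-m}=\tfrac18\beta_j+\varepsilon_{j-m}\quad(2m<j\le p).
\end{equation}
The first group of observations cannot distinguish a prior from its reflection, yet the oracle uses the odd moments to denoise it. These moments must be learned from the second, noisier group. The loss is a constant factor per order, which compounds over $L_p$ orders.

\begin{theorem}\label{thm:lower}
The design \eqref{eq:hard} satisfies Assumption~\ref{assump:design} with $a=1/192$, $K=1$ and every $k_0$, and it has $\cG_{1/2}(\X)=\cG$. For this design,
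\[
\mathsf{Regret}(\X,\cG)\ge2^{(1+o(1))L_p}.
\]
\end{theorem}

Together with Theorem~\ref{thm:regret}, this determines the optimal regret over the class.

\begin{corollary}\label{cor:sharp}
Fix $a\le1/192$, $K\ge1$ and $\gamma\le1/2$. With the supremum taken over all designs that have $p$ columns and satisfy Assumption~\ref{assump:design},
\[
\sup_{\X}\ \mathsf{Regret}\big(\X,\cG_\gamma(\X)\big)=\exp\Big(\Theta\Big(\frac{\log p}{\log\log p}\Big)\Big),
\]
and this rate is attained in polynomial time.
\end{corollary}

\section{Discussion}\label{sec:discussion}
Under stability, the optimal regret over the class is larger than any power of $\log p$ and smaller than any power of $p$, and an efficient algorithm attains its rate. Three questions remain.

\paragraph{Individual designs}
Corollary~\ref{cor:sharp} is a worst-case statement, sharp up to the constant in the exponent. Particular designs, such as the identity, have polylogarithmic regret, and we do not show that $\hat\bbeta$ adapts to them.

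\paragraph{Unstable priors}
We prove no lower bound matching the factor $\sqrt p$ in Theorem~\ref{thm:all}. For rank-deficient designs, that theorem controls prediction only and does not bound the regret for $\bbeta$.

\paragraph{Duplicated columns}
Assumption~\ref{assump:design}(c) excludes designs in which nearly every column is duplicated, such as the block design of \cite{FSWW26}. There $M_g$ enters \eqref{eq:factor} more than once at the same argument, and our contraction does not apply.

\section{Proofs of upper bounds}\label{sec:ub-pf}

\subsection{Proof of Theorem~\ref{thm:prior}: moment bound}\label{sec:prior-pf}

Put $\rho=1-a\ge1/2$, so that $B=b/\sqrt\rho$, and let $\delta_q(g,g')=\max_{k\le q}|m_k(g)-m_k(g')|$. We take $b\ge1$ large in terms of $(a,K)$ only, and choose $\tau$ and $q$ afterwards. The two expressions in \eqref{eq:fock} give
\begin{gather}
\sum_k|f_k||t|^k\le\|f\|_b\,e^{b|t|^2/2},\label{eq:F1}\\
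|f(t)|\le Ae^{b'|t|^2/2}\ \text{ for all }t,\text{ with }b'<b\quad\Longrightarrow\quad\|f\|_b\le A\sqrt{b/(b-b')}.\label{eq:F2}
\end{gather}

Since $\|\H\ones\|^2\le K^4p$, at most $ap/2$ indices fail the last condition in the definition of $\cJ$. Hence $|\cJ|\ge ap/2$. For $j\in\cJ$,
\begin{equation}\label{eq:weights}
\max_{i\ne j}|w_{ji}|\le\rho,\qquad\sum_{i\ne j}w_{ji}^2\le C,\qquad\Big|\sum_{i\ne j}w_{ji}\Big|\le C .
\end{equation}
Hoeffding's lemma gives $|M_\nu(z)|\le\exp(m_1(\nu)\operatorname{Re}z+|z|^2/2)$ for $\nu\in\cG$. By \eqref{eq:weights},
\begin{equation}\label{eq:growth}
\Big|\prod_{i\ne j}M_\nu(w_{ji}t)\Big|\le Ce^{C|t|^2},\qquad|N_\nu(t)|\le Ce^{C|t|^2},\qquad N_\nu(0)=1 .
\end{equation}
The first bound also holds when any one factor is omitted.

The first lemma says that division by $N_\nu$ is stable despite its zeros. The argument is the classical Poisson--Jensen estimate for a quotient of entire functions (see \cite{Lev96}).

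\begin{lemma}\label{lem:divide}
For $b$ large there is $C_0$ such that $\|f\|_B\le C_0\|fN_\nu\|_b$ for all entire $f$ and all $\nu\in\cG$.
\end{lemma}
\begin{proof}
Let $\theta=\rho^{-1/2}>1$, fix $t\ne0$, and put $R=\theta^{1/4}|t|$. Let $\langle\cdot\rangle$ denote the average over the circle $|z|=R$, and let $\mathsf P$ be the Poisson kernel at $t$. Then $\langle\mathsf P\rangle=1$ and $0\le\mathsf P\le\kappa:=(\theta^{1/4}+1)/(\theta^{1/4}-1)$.

By \eqref{eq:growth}, $\log|N_\nu|\le U:=C(1+R^2)$ on the circle. By Jensen's formula, $\langle\log|N_\nu|\rangle\ge0$. Therefore
\[
-\langle\mathsf P\log|N_\nu|\rangle\le\langle\mathsf P\,(U-\log|N_\nu|)\rangle\le\kappa\,\langle U-\log|N_\nu|\rangle\le\kappa U .
\]
Since $\log|f|$ is subharmonic, \eqref{eq:F1} gives
\[
\log|f(t)|\le\langle\mathsf P\log|fN_\nu|\rangle-\langle\mathsf P\log|N_\nu|\rangle\le\log\|fN_\nu\|_b+bR^2/2+\kappa U .
\]
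For $b$ large, this yields $|f(t)|\le C\|fN_\nu\|_b\exp(\theta^{3/4}b|t|^2/2)$. Now apply \eqref{eq:F2} with $B=\theta b$.
\end{proof}

The second lemma says that the interference is insensitive to high moments.

\begin{lemma}\label{lem:contract}
For $b$ large there is $C_1$, not depending on $q$, such that for all $g,g'\in\cG$ and $q\ge1$,
\[
\|M_g(N_{g'}-N_g)\|_b\le C_1\big(\delta_q(g,g')+\rho^{q/2}d(g,g')\big).
\]
\end{lemma}
\begin{proof}
Fix $j\in\cJ$ and write $w_i=w_{ji}$ for $i\ne j$. Let $\nu_s=(1-s)g+sg'$ and $\Pi_s=\prod_iM_{\nu_s}(w_it)$, and let $\Pi_s^{(i)}$ omit the $i$th factor. Write $D(z)=M_{g'}(z)-M_g(z)=\sum_{k\ge1}D_kz^k$. Then
\[
\partial_s\Pi_s=\sum_iD(w_it)\,\Pi_s^{(i)} .
\]
We split the series for $D$ into three parts.

For $k=1$, we have
\[
\sum_iw_i\Pi_s^{(i)}=\Pi_s\sum_iw_i+\sum_iw_i\big(1-M_{\nu_s}(w_it)\big)\Pi_s^{(i)} .
\]
Since $|1-M_\nu(z)|\le|z|e^{|z|}$, this is at most $Ce^{C|t|^2}$ in modulus, by \eqref{eq:weights} and \eqref{eq:growth}. Also $|D_1|\le\delta_q(g,g')$.

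For $2\le k\le q$, we have $\sum_{k=2}^q|D_k||w_it|^k\le w_i^2\,\delta_q(g,g')\,e^{|t|}$.

For $k>q$, we have $|w_i|^k\le w_i^2\rho^{k-2}\le4w_i^2\rho^{q/2}\rho^{k/2}$. By \eqref{eq:F1} with parameter $B$, at the point $\sqrt\rho\,t$,
\[
\sum_{k>q}|D_k||w_it|^k\le4w_i^2\rho^{q/2}\,d(g,g')\,e^{\sqrt\rho\,b|t|^2/2}.
\]

Sum over $i$, integrate over $s\in[0,1]$, and average over $j$. This gives
\[
|M_g(t)(N_{g'}-N_g)(t)|\le Ce^{C|t|^2}\Big(\delta_q(g,g')+\rho^{q/2}d(g,g')\,e^{\sqrt\rho\,b|t|^2/2}\Big),
\]
with $C$ independent of $b$ and $q$. Since $\sqrt\rho<1$, \eqref{eq:F2} applies for $b$ large.
\end{proof}

Next we bound the sampling error. Recall that $u_j=\x_j^\top(\y-m_1(g)\X\ones)$. It is subgaussian with variance proxy at most $K^4+K^2$.

\begin{lemma}\label{lem:var}
Let $f_1,\dots,f_p:\R\to\mathbb C$ be smooth, with $|f_j'(u)|+|f_j''(u)|\le Ae^{s|u|}$. Then $F=p^{-1}\sum_jf_j(u_j)$ satisfies $\E|F-\E F|^2\le CA^2e^{Cs^2}/p$.
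\end{lemma}
\begin{proof}
We may assume that the $f_j$ are real. Let $F^{(i)}$ be $F$ with $\beta_i$ resampled. The Efron--Stein and Gaussian Poincar\'e inequalities \cite{BLM13} give
\[
\Var F\le\E\|\nabla_{\beps}F\|^2+\tfrac12\sum_i\E(F^{(i)}-F)^2 .
\]
Let $\mathbf f'=(f_j'(u_j))_j$ and $\Gamma_j=Ae^{s(|u_j|+2K^2)}$. Then $\nabla_{\beps}F=\X\mathbf f'/p$. Resampling $\beta_i$ moves each $u_j$ by $H_{ji}\delta$, where $|\delta|\le2$. Taylor's theorem gives
\[
|F^{(i)}-F|\le\frac2p|(\H\mathbf f')_i|+\frac2p\sum_jH_{ij}^2\Gamma_j .
\]
The symmetric matrix $(H_{ij}^2)$ has row sums at most $K^4$, and hence operator norm at most $K^4$. Thus $\Var F\le Cp^{-2}\sum_j\E\Gamma_j^2\le CA^2e^{Cs^2}/p$.
\end{proof}

\begin{lemma}\label{lem:noise}
For $b$ large, $\E\|\hat\Phi-M_gN_g\|_b^2\le C/p$. For each fixed $k\le k_0$, $\E(\tilde m_k-m_k(g))^2\le C_k/p$.
\end{lemma}
\begin{proof}
For $j\in\cJ$ we have $z_j=(u_j+m_1(g)(\H\ones)_j)/H_{jj}$, where $|(\H\ones)_j|\le C$. So Lemma~\ref{lem:var} applies to $\hat\Phi(t)$ with $s=|t|/a$ and $A=Ce^{C|t|}$. It gives $\E|\hat\Phi(t)-M_g(t)N_g(t)|^2\le Ce^{C|t|^2}/p$. Integrating in \eqref{eq:fock} proves the first claim.

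Before clipping, $\tilde m_1-m_1(g)$ is subgaussian with variance proxy $(\|\H\ones\|^2+A_1)/A_1^2\le C/p$. Hence $\e=(\tilde m_1-m_1(g))\H\ones$ satisfies $\E\|\e\|^r\le C_r$ for every $r\ge1$. For $k\ge2$ we have $S_k=p^{-1}\sum_j(u_j-e_j)^k$, so
\[
\Big|S_k-\frac1p\sum_ju_j^k\Big|\le\frac{C_k}p\Big(\|\e\|\Big(\sum_ju_j^{2k-2}\Big)^{1/2}+\|\e\|^k\Big).
\]
The right side has second moment $O(1/p)$. By Lemma~\ref{lem:var}, $S_k$ therefore estimates \eqref{eq:triangular} with mean squared error $O(1/p)$.

The coefficients of $Q_k$ are bounded, because $\sum_i|H_{ji}|^l\le K^{2l}$ for $l\ge2$. So $Q_k$ is Lipschitz on the clipping range. Since $A_k/p\ge a^k$, induction on $k$ shows that each cumulant is estimated with mean squared error $O(1/p)$. The moments are fixed polynomials in the cumulants, and the second claim follows.
\end{proof}

\paragraph{Completing the proof}
Fix $b$ large enough for Lemmas~\ref{lem:divide}, \ref{lem:contract} and \ref{lem:noise}. Enlarge it if necessary so that $\|M_\nu N_{\nu'}\|_{b/2}\le C$ for all $\nu,\nu'\in\cG$, which is possible by \eqref{eq:growth}. Set $\tau=4C_1$, and choose $q$ so that $C_1\rho^{q/2}\le1/(4C_0)$. Let $k_*$ be the larger of the two values of $q$ obtained for $(a,K)$ and for $(a/2,K)$. Define
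\[
\cD(\nu)=\frac{d(\nu,g)}{C_0}+\tau\delta_q(\nu,g),\qquad
\cE=\|\hat\Phi-M_gN_g\|_b+\tau\max_{k\le q}|\tilde m_k-m_k(g)| .
\]

Every $f$ satisfies $\|f-[f]_\ell\|_b\le2^{-\ell/2}\|f\|_{b/2}$, and $2^{-\ell/2}\le1/p$. Lemma~\ref{lem:divide} and the triangle inequality thus give
\[
\cD(\nu)\le\|(M_\nu-M_g)N_{g_s}\|_b+\tau\delta_q(\nu,g)\le\cL_s(\nu)+\cL_s(g)+C/p .
\]
Rounding $g$ to the grid changes $m_k(g)$ by at most $k/p$ and $M_g(t)$ by at most $|t|e^{|t|}/p$. Hence $\cL_s(g_{s+1})\le\cL_s(g)+C/p$. By Lemma~\ref{lem:contract} and the choice of $\tau$ and $q$,
\[
\cL_s(g)\le\cE+\|M_g(N_{g_s}-N_g)\|_b\le\cE+\tfrac14\cD(g_s).
\]
Combining these bounds,
\[
\cD(g_{s+1})\le\tfrac12\cD(g_s)+2\cE+C/p .
\]
Since $\cD(g_0)\le C$, we obtain $\cD(g_\ell)\le4\cE+C/p$.

The final reduction from $g_\ell$ to $\hat g$ changes the first $\ell$ moments by $O(\ell/p^2)$ and the others by at most $2$. As $\sum_{k>\ell}1/k!\le C/p^2$, it follows that $d(\hat g,g_\ell)\le C/p$. Lemma~\ref{lem:noise} gives $\E\cE^2\le C/p$, and so $\E\,d(\hat g,g)^2\le C/p$. \qed

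\subsection{Proof of Theorem~\ref{thm:prior}: KL bound}

From here on, let $L=\lceil2L_p\rceil$, so that $L^L\ge p$ for large $p$.

\paragraph{An auxiliary sequence model}
Let $\beps'\sim\N(0,\I_p)$ be independent of $(\bbeta,\beps)$, and set
\[
\bxi=\G\bbeta+\beps',\qquad\h=\X^\top\y+\G\bxi .
\]
Since $\H+\G^2=\lambda_+\I_p$, the density of $(\y,\bxi)$ given $\bbeta$ is $\varphi(\y)\varphi(\bxi)\exp(\bbeta^\top\h-\lambda_+\|\bbeta\|^2/2)$. Its marginal density is therefore
\begin{equation}\label{eq:joint}
\varphi(\y)\varphi(\bxi)\prod_jZ_g(h_j),
\end{equation}
and $\E[\bbeta\mid\y,\bxi]=\eta_g(\h)$. In particular, $\bbeta_g(\y)=\E[\eta_g(\h)\mid\y]$.

Moreover, $\h-\lambda_+\bbeta\sim\N(0,\lambda_+\I_p)$ independently of $\bbeta$. So the $h_j$ are i.i.d., and their density $f_g$ is $Z_g$ times the $\N(0,\lambda_+)$ density. They satisfy
\begin{equation}\label{eq:hmgf}
\E e^{8\sqrt L|h_j|}\le e^{CL}.
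\end{equation}
By \eqref{eq:joint}, $\h$ is sufficient for $g$ in the experiment $(\y,\bxi)$. Data processing then gives
\begin{equation}\label{eq:dpi}
1+\chi^2(P_g\|P_{g'})\le\big(1+\chi^2(f_g\|f_{g'})\big)^p\le\exp\big(p\,\chi^2(f_g\|f_{g'})\big).
\end{equation}

\begin{lemma}\label{lem:extrap}
Let $g,g'\in\cG$ and $\delta=d(g,g')+p^{-1/2}$. Then for all $h\in\R$,
\[
|\eta_{g'}(h)-\eta_g(h)|\le\delta\,e^{CL+2\sqrt L|h|},\qquad\chi^2(f_g\|f_{g'})\le\delta^2e^{CL}.
\]
\end{lemma}
\begin{proof}
Let $\Delta_k=|m_k(g')-m_k(g)|$. For $k\le L$ we use $\Delta_k\le d(g,g')\sqrt{B^kk!}\le d(g,g')(BL)^{k/2}$, and for $k>L$ we use $\Delta_k\le2$. Thus
\[
\sum_k\Delta_kL^{-k/2}\le LB^{L/2}d(g,g')+2L^{-L/2}\le\delta e^{CL}.
\]
By Cauchy's estimates, every entire function $\psi$ satisfies
\[
\Big|\int\psi\,\d(g'-g)\Big|\le\delta e^{CL}\max_{|x|=\sqrt L}|\psi(x)| .
\]
Apply this to $\psi_0(x)=e^{hx-\lambda_+x^2/2}$ and to $\psi_1(x)=(x-\eta_g(h))\psi_0(x)$. The two integrals equal $Z_{g'}-Z_g$ and $Z_{g'}(\eta_{g'}-\eta_g)$, evaluated at $h$. Since $Z_{g'}(h)\ge e^{-|h|-\lambda_+/2}$, both $|Z_g/Z_{g'}-1|$ and $|\eta_{g'}-\eta_g|$ are at most $\delta e^{CL+2\sqrt L|h|}$. Finally, $\chi^2(f_g\|f_{g'})=\int f_{g'}(Z_g/Z_{g'}-1)^2$, and \eqref{eq:hmgf} applies under $g'$.
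\end{proof}

We have $\KL\le\log(1+\chi^2)$. So \eqref{eq:dpi}, Lemma~\ref{lem:extrap} and the moment bound give
\[
\E\,\KL(P_g\|P_{\hat g})\le p\,\E\,\chi^2(f_g\|f_{\hat g})\le e^{CL}.
\]
This completes the proof of Theorem~\ref{thm:prior}. \qed

\subsection{Proof of Theorem~\ref{thm:regret}}

Constants in this proof may also depend on $\gamma$. We compare each run of \eqref{eq:euler} with the stationary Langevin diffusion for the \emph{true} prior.

\paragraph{Error of the denoiser}
Let $T=4K^2$, and define
\[
\omega(h)=\sup_{|u|\le T}|\eta_{\hat g}(h+u)-\eta_g(h+u)|,\qquad v'=\max\{v(g),2/T\}.
\]
For all real $h$ and $u$,
\begin{equation}\label{eq:onesided}
|\eta_{\hat g}(h+u)-\eta_g(h)|\le\omega(h)+v'|u| .
\end{equation}
For $|u|\le T$, this holds because $\eta_g$ is $v(g)$-Lipschitz. For $|u|>T$, the left side is at most $2\le v'|u|$. Since $\opnorm{\G}^2=\lambda_+-\lambda_-\le K^2$, condition \eqref{eq:stable} gives
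\begin{equation}\label{eq:vprime}
v'\opnorm{\G}^2\le1-\gamma .
\end{equation}

We claim that
\begin{equation}\label{eq:omega}
\E\|\omega(\h)\|^2\le e^{CL}.
\end{equation}
Let $\delta=d(\hat g,g)+p^{-1/2}$ and $Y=p^{-1}\sum_je^{4\sqrt L|h_j|}$. By Lemma~\ref{lem:extrap}, $\|\omega(\h)\|^2\le\min\{4p,\ p\delta^2e^{CL}Y\}$. By \eqref{eq:hmgf} and independence, $1\le\E Y\le e^{CL}$ and $\Var Y\le e^{CL}/p$. Hence
\[
\E\|\omega(\h)\|^2\le2p\,e^{CL}\,\E Y\;\E\delta^2+4p\,\P(Y>2\E Y)\le e^{C'L},
\]
by Theorem~\ref{thm:prior} and Chebyshev's inequality. This step uses no independence between $\hat g$ and $\h$.

\paragraph{Coupling}
By \eqref{eq:joint}, the gradient of the log-density of $\bxi$ given $\y$ is
\[
\mathbf b(\bxi)=-\bxi+\G\,\eta_g(\X^\top\y+\G\bxi),
\]
which is $(1+K^2)$-Lipschitz. Given $\y$, draw $\bxi_0$ from this conditional law and let $\d\bxi_t=\mathbf b(\bxi_t)\,\d t+\sqrt2\,\d\mathbf W_t$. This process is stationary. Hence $\h_s:=\X^\top\y+\G\bxi_{s\alpha}$ satisfies $(\y,\h_s)\overset{d}{=}(\y,\h)$ for each $s$. Drive \eqref{eq:euler} with the increments of the same Brownian motion, and let
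\[
\e_s=\hat\bxi_s-\bxi_{s\alpha},\qquad\mathbf r_s=\int_{s\alpha}^{(s+1)\alpha}\big(\mathbf b(\bxi_t)-\mathbf b(\bxi_{s\alpha})\big)\,\d t .
\]
Then
\[
\e_{s+1}=(1-\alpha)\e_s+\alpha\G\big(\eta_{\hat g}(\h_s+\G\e_s)-\eta_g(\h_s)\big)-\mathbf r_s .
\]
By \eqref{eq:onesided} and \eqref{eq:vprime},
\[
\|\e_{s+1}\|\le(1-\alpha\gamma)\|\e_s\|+\alpha K\|\omega(\h_s)\|+\|\mathbf r_s\| .
\]

By stationarity, $\E\|\bxi_t\|^2$ and $\E\|\mathbf b(\bxi_t)\|^2$ are at most $Cp$. So $\E\|\bxi_t-\bxi_{s\alpha}\|^2\le Cp\alpha=C$ for $t\in[s\alpha,(s+1)\alpha]$, and $\E\|\mathbf r_s\|^2\le C\alpha^2$. Take $L^2$ norms in the recursion and use \eqref{eq:omega}:
\[
\big(\E\|\e_S\|^2\big)^{1/2}\le C\sqrt p\,e^{-\gamma\log^2p}+\gamma^{-1}e^{CL}\le e^{C'L}.
\]
One more application of \eqref{eq:onesided} and \eqref{eq:omega} gives
\[
\E\big\|\eta_{\hat g}(\X^\top\y+\G\hat\bxi_S)-\eta_g(\h_S)\big\|^2\le e^{CL}.
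\]

Couple the $p$ runs independently given $\y$. By convexity, the last bound also holds for the averages over the runs. Given $\y$, the $p$ copies of $\eta_g(\h_S)$ are i.i.d., have mean $\bbeta_g(\y)$, and have squared norm at most $p$. Their average is thus within mean squared distance $1$ of $\bbeta_g(\y)$. Hence $\E\|\hat\bbeta-\bbeta_g\|^2\le e^{CL}$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{lemma}\label{lem:fisher}
Let $P$ and $Q$ be the densities of $\N(0,\I_n)$ convolved with two compactly supported distributions, and let $r=\log(Q/P)$. Then
\[
\E_P\|\nabla r\|^2\le\sqrt n\,\Big(1+6\sqrt{\E_Pr^2}\Big).
\]
\end{lemma}
\begin{proof}
The function $r$ is Lipschitz, so we may integrate by parts. This gives
\[
\E_P\Big[r\,\frac{\Delta P}P\Big]=-\E_P\langle\nabla r,\nabla\log P\rangle,\qquad
\E_P\Big[\frac{\Delta Q}Q\Big]=\E_P\langle\nabla r,\nabla\log Q\rangle .
\]
The sum of these two terms is $\E_P\|\nabla r\|^2$.

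Let $\mathbf z$ denote the Gaussian component. Under $P$, the ratio $\Delta P/P$ is the conditional expectation of $\|\mathbf z\|^2-n$ given the observation. The same holds for $\Delta Q/Q$ under $Q$. So the first term is at most $\sqrt{2n\,\E_Pr^2}$.

For the second term, take $t=1/(4\sqrt n)$. Jensen's inequality gives
\[
\log\E_Qe^{t\Delta Q/Q}\le\log\E e^{t(\|\mathbf z\|^2-n)}\le2nt^2 .
\]
By the Donsker--Varadhan inequality, the second term is at most $4\sqrt n\,\KL(P\|Q)+\sqrt n/2$. Finally, $\KL(P\|Q)=-\E_Pr\le\sqrt{\E_Pr^2}$.
\end{proof}

We may assume $n\le p$, by projecting onto the column space of $\X$. The design $\X/\sqrt2$ satisfies Assumption~\ref{assump:design} with $a/2$ in place of $a$. So the moment bound of Theorem~\ref{thm:prior} applies to $\hat g^+$, with a different constant $B$. Lemma~\ref{lem:extrap} holds for any constant $B\ge1$. Writing $\chi(\nu)=p\,\chi^2(f_g\|f_\nu)$, we get $\E\chi(\hat g^+)\le e^{CL}$.

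\paragraph{Fixed noise level}
Let $s=1$, and let $P_\nu^+$ be the density of $\y^+$ under the prior $\nu$. Condition on $\y^+$, which fixes $g'=\hat g^+$. Let $P$ and $Q$ be the conditional densities of $\y$ given $\y^+$ under the priors $g$ and $g'$. Given $(\bbeta,\y^+)$, the law of $\y$ is $\N((\X\bbeta+\y^+)/2,\I_n/2)$. So $P$ and $Q$ are Gaussian mixtures with covariance $\I_n/2$ and compactly supported mixing distributions. Their log-ratio is
\[
r(\y)=\log\frac{P_{g'}(\y)}{P_g(\y)}-\log\frac{P^+_{g'}(\y^+)}{P_g^+(\y^+)} .
\]
By Tweedie's formula, $\nabla r=\X(\bbeta_{g'}-\bbeta_g)$. Put $V=\E_Pr^2$. After rescaling, Lemma~\ref{lem:fisher} gives
\[
\mathsf R_{\rm pred}(1,g)\le2\sqrt p\,\big(1+6\,\E\sqrt V\big).
\]

It remains to bound $\E\sqrt V$. Since $\E_Pe^r=1$, we have $\E_Pr_+^2\le2$. For the negative part, define
\[
Y=1+\sum_{\nu\in\cS}\Big(e^{-\chi(\nu)}\frac{P_g(\y)}{P_\nu(\y)}+\frac{P_\nu^+(\y^+)}{P_g^+(\y^+)}\Big).
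\]
By \eqref{eq:dpi}, $\E Y\le1+2|\cS|$. Markov's inequality then gives $\E\log^2Y\le C\log^4p$. Since $g'\in\cS$, we have $r_-\le\chi(g')+2\log Y$. Therefore
\begin{equation}\label{eq:V}
\E\sqrt V\le\sqrt2+\E\chi(\hat g^+)+2\big(\E\log^2Y\big)^{1/2}\le e^{CL}.
\end{equation}
This proves the first bound.

\paragraph{Averaged noise level}
We use Verd\'u's identity \cite{Ver10}. Suppose $\boldsymbol\theta\sim\mu$ is observed as $\mathbf Y_t=t\boldsymbol\theta+\N(0,t\I_n)$, and let $\mu'$ be a second prior, both being compactly supported. The KL divergence between the laws of $\mathbf Y_{t_0}$ under $\mu$ and under $\mu'$ equals
\[
\frac12\int_0^{t_0}\E_\mu\big\|\E_\mu[\boldsymbol\theta\mid\mathbf Y_t]-\E_{\mu'}[\boldsymbol\theta\mid\mathbf Y_t]\big\|^2\,\d t .
\]
Realize the data at noise variance $s$ as $\y_s=\X\bbeta+\mathbf W_s$, for a Brownian motion $\mathbf W$, with $\y^+=\y_2$. Put $t=1/s-1/2$. Then $\y_s/s-\y_2/2$ equals $t\X\bbeta$ plus $\N(0,t\I_n)$ noise that is independent of $(\bbeta,\y_2)$. Under any prior, the posterior given $(\y_s,\y_2)$ equals the posterior given $\y_s$.

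Apply the identity conditionally on $\y^+$, with $t_0=1/2$, taking $\mu$ and $\mu'$ to be the posteriors of $\X\bbeta$ under $g$ and $g'$. By \eqref{eq:V},
\[
\frac12\int_1^2\mathsf R_{\rm pred}(s,g)\,\frac{\d s}{s^2}=\E\,\KL(P\|Q)\le\E\sqrt V\le e^{CL}.
\]
This proves the second bound. \qed

\subsection{Proofs of Lemmas~\ref{lem:design} and \ref{lem:stable}}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
(i) Draw an arrow $j\to i$ if $i\ne j$ and $|H_{ij}|>(1-c/2)H_{jj}$. The correlation bound then forces $H_{ii}\ge(1+c/2)^2H_{jj}$. The diagonal entries lie in $[c,1/c]$, so directed paths have bounded length. Each arrow has $|H_{ij}|>c/2$, and $\sum_jH_{ij}^2\le c^{-2}$, so the in-degrees are bounded. Every index leads to a sink, and each sink is reached from boundedly many indices. Hence a constant fraction of the indices are sinks. Each sink satisfies \eqref{eq:dominant} for $a\le c/2$.

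(ii) The matrix $(H_{ij}^k)$ is a principal submatrix of $\H^{\otimes k}$, so $A_k\ge\lambda_-^kp$. Also $H_{ii}H_{jj}-H_{ij}^2\ge\lambda_-^2$, so (i) applies with a smaller constant.

(iii) The matrix $\bar\H=\E\H$ has spectrum in $[c^2,c^{-2}]$. By the operator norm bound for subgaussian rows and Bernstein's inequality \cite{Ver18}, with probability tending to one,
\[
\opnorm{\X}\le K,\qquad\max_{i,j}|H_{ij}-\bar H_{ij}|\le C\sqrt{\log p/p},\qquad A_1\ge\tfrac12\ones^\top\bar\H\ones .
\]
On this event, (i) applies with a smaller constant, and $A_2\ge\sum_jH_{jj}^2\gtrsim p$. For fixed $k\ge3$,
\[
\Big|A_k-\sum_{i,j}\bar H_{ij}^k\Big|\le k\max_{i,j}|H_{ij}-\bar H_{ij}|\sum_{i,j}\big(|H_{ij}|^{k-1}+|\bar H_{ij}|^{k-1}\big)=o(p).
\]
Finally, $\sum_{i,j}\bar H_{ij}^k\ge c^{2k}p$ as in (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
A distribution on $[-1,1]$ has variance at most $1$, which proves the first claim. Now let $g$ be log-concave. By Caffarelli's contraction theorem \cite{Caf00}, the law proportional to $e^{hx-\lambda_+x^2/2}g(\d x)$ is the image of $\N(0,1/\lambda_+)$ under a $1$-Lipschitz map. This map takes values in $[-1,1]$. With $Z,Z'$ independent standard normal variables,
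\[
\lambda_+v(g)\le\tfrac12\E\min\{(Z-Z')^2,4K^2\}<1 .\qedhere
\]
\end{proof}

\section{Proof of the lower bound}\label{sec:lb-pf}

We prove Theorem~\ref{thm:lower}. For the design \eqref{eq:hard}, the matrix $\H$ is block diagonal. It has $m$ blocks $\frac14\big(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\big)$ and at least $p/3$ isolated diagonal entries equal to $1/64$. Hence $\lambda_+-\lambda_-=1/2$ and $A_k\ge64^{-k}p/3$, and the isolated indices satisfy \eqref{eq:dominant}. This proves the claims about the design.

\paragraph{Two priors}
Let $D$ be the largest odd integer with $64^DD!\le10p$. Then $D=(1+o(1))L_p$. Put $\epsilon^2=64^DD!/(10p)\le1$. Let $\mu$ be the arcsine law on $[-1,1]$, let $T_D$ be the Chebyshev polynomial of degree $D$, and set
\[
g_\pm(\d x)=\big(1\pm\epsilon T_D(x)\big)\,\mu(\d x).
\]
These priors are reflections of each other. By the orthogonality of $T_D$, their odd moments of order less than $D$ vanish, and $m_D(g_+)=\epsilon2^{-D}$. The difference $\Delta_k=m_k(g_+)-m_k(g_-)$ vanishes for $k<D$, and $|\Delta_k|\le2\epsilon$ for all $k$.

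\paragraph{The priors are hard to distinguish}
The first $m$ observations have the same law under $g_+$ and $g_-$. The remaining ones are independent of them and are i.i.d., with densities $f_+$ and $f_-$ respectively. Since $g_-$ is centered, Jensen's inequality gives $f_-\ge e^{-1/128}\varphi$. The Hermite expansion of a Gaussian mixture (see, e.g., \cite{WY20}) then yields
\[
\chi^2(f_+\|f_-)\le e^{1/128}\int\frac{(f_+-f_-)^2}\varphi=e^{1/128}\sum_{k\ge D}\frac{\Delta_k^2}{64^kk!}\le\frac{5\epsilon^2}{64^DD!}=\frac1{2p}.
\]
By Pinsker's inequality, the two joint laws of the remaining observations are within total variation distance $1/2$.

\paragraph{The oracles disagree}
Let $e_\pm(y_1)=\E_{g_\pm}[\beta_1+\beta_2\mid y_1]$. The map $(\beta_1,\beta_2)\mapsto(-\beta_2,-\beta_1)$ carries $g_+^{\otimes2}$ to $g_-^{\otimes2}$. It preserves the difference and negates the sum, so $e_-=-e_+$.

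Let $\mathrm{He}_k$ be the monic Hermite polynomial of degree $k$. For $Z\sim\N(0,1)$ and $|x|\le1$,
\[
\E\,\mathrm{He}_k(x+Z)=x^k,\qquad\E\,\mathrm{He}_k(x+Z)^2=k!\sum_{i=0}^k\binom ki\frac{x^{2i}}{i!}\le2^kk! .
\]
Under $g_+$, therefore,
\[
\E\big[e_+(y_1)\,\mathrm{He}_{D-1}(y_1)\big]=2^{1-D}\,\E\big[(\beta_1+\beta_2)(\beta_1-\beta_2)^{D-1}\big]=2^{2-D}m_D(g_+)=4^{1-D}\epsilon .
\]
The middle equality holds because each monomial $\beta_1^i\beta_2^{D-i}$ with $0<i<D$ has an odd exponent less than $D$, and so has mean zero. By the Cauchy--Schwarz inequality,
\[
\E e_+^2\ge\frac{16^{1-D}\epsilon^2}{2^{D-1}(D-1)!}\ge\frac{32\,\epsilon^2}{32^DD!}=\frac{16}5\cdot\frac{2^D}p .
\]

\paragraph{Two-point bound}
On the first $2m$ coordinates, $\bbeta_{g_+}$ and $\bbeta_{g_-}$ depend only on $y_1,\dots,y_m$. Their squared distance on these coordinates is at least $2\sum_{i\le m}e_+(y_i)^2$. For any estimator, the sum of its squared distances to the two oracles is thus at least $\sum_{i\le m}e_+(y_i)^2$. The two laws of the remaining observations share mass at least $1/2$. Hence
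\[
\mathsf R(\hat\bbeta,g_+)+\mathsf R(\hat\bbeta,g_-)\ge\frac m2\,\E e_+^2 .
\]
Since $m\ge p/4$ for large $p$, we conclude that $\mathsf{Regret}(\X,\cG)\ge2^D/5$. \qed

\end{document}
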